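\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\K}{\mathbb K}
\newcommand{\Sp}{\mathbb S}
\newcommand{\tow}{\mathbb M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\sech}{sech}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The Morse index of two families of free boundary minimal surfaces via affine pencils of Jacobi forms}
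\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Morse index and nullity of the two sequences of free boundary minimal surfaces in the unit ball that Carlotto, Schulz and Wiygul obtained by desingularization along the equator. For large $n$, the surface of genus zero with $n+2$ boundary components has index $2n+6$ and nullity $3$. For large $m$, the surface of genus $m$ has index $4m+9-2\lfloor\ell_m\rfloor$, where $\ell_m=\gamma_*(m+1)+b_*+o(1)$ and $\gamma_*$ is the only zero in $(0,1)$ of an explicit determinant. Its nullity is $3$ unless $\ell_m$ is an integer, in which case it is $5$.
\end{abstract}

\section{Introduction}

Many free boundary minimal surfaces in the Euclidean unit ball $\B^3$ have been constructed, but the Morse index is known for few of them. For a long time the list consisted of the flat disc and the critical catenoid \cite{Dev,SZ,Tran20}. Karpukhin and Schulz \cite{KS} and, independently, Tran \cite{Tran26} recently added the surfaces of genus zero with $k$ boundary components and prismatic symmetry of order $4k$, which have index $2k$. Two further examples are treated in \cite{KS,PSW}. In general one only has the linear bounds of \cite{ACS,Sar,Lima}.

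This article concerns the two sequences built by Carlotto, Schulz and Wiygul \cite{CSW1} from a catenoidal annulus $\K_0$ that has the equator as one boundary circle. The surface $\Xi_n$ has genus zero and $n+2$ boundary components, and tends to $-\K_0\cup\K_0$. The surface $\Sigma_m$ has genus $m$ and three boundary components, and tends to $-\K_0\cup\B^2\cup\K_0$. By the main theorem of \cite{CSW2}, for large $n$ and $m$,
\begin{gather*}
2n+2\le\ind(\Xi_n),\qquad \ind(\Xi_n)+\nul(\Xi_n)\le8n,\\
2m+1\le\ind(\Sigma_m),\qquad \ind(\Sigma_m)+\nul(\Sigma_m)\le12m+12.
\end{gather*}
The general estimates for genus zero in \cite{Tran26} and \cite[Theorem 1.3]{PSW} have since given $\ind(\Xi_n)\le3n+3$ and $\ind(\Xi_n)+\nul(\Xi_n)\le3n+6$. We know of no improvement for $\Sigma_m$, whose numerically observed index follows no affine law \cite[Table 3]{CSW1}. We replace all these bounds by equalities.

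\begin{theorem}[Index and nullity of $\Xi_n$]\label{thm:Xi}
For all sufficiently large $n$,
\[\ind(\Xi_n)=2n+6,\qquad\nul(\Xi_n)=3.\]
\end{theorem}

\begin{theorem}[Index and nullity of $\Sigma_m$]\label{thm:Sigma}
There are constants $\gamma_*\in(0,1)$, $b_*\in\R$ and real numbers $\ell_m=\gamma_*(m+1)+b_*+o(1)$ such that, for all sufficiently large $m$,
\[
\ind(\Sigma_m)=4m+9-2\lfloor\ell_m\rfloor,\qquad
\nul(\Sigma_m)=\begin{cases}3&\text{if }\ell_m\notin\Z,\\5&\text{if }\ell_m\in\Z.\end{cases}
\]
The constant $\gamma_*$ is the only zero in $(0,1)$ of the determinant \eqref{eq:det}, and $b_*$ is given by \eqref{eq:bstar}.
\end{theorem}

An uncertified numerical evaluation gives $\gamma_*\approx0.521$, so that the index of $\Sigma_m$ grows at a rate of about $2.96$. No proof below uses this value. The theorem accounts for the irregular pattern seen in the simulations.

\begin{corollary}[Growth of the index of $\Sigma_m$]\label{cor:growth}
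We have $\ind(\Sigma_m)=(4-2\gamma_*)m+O(1)$. For large $m$ the difference $\ind(\Sigma_{m+1})-\ind(\Sigma_m)$ is $2$ or $4$, the value $2$ having asymptotic frequency $\gamma_*$, and at least one of $\Sigma_m,\Sigma_{m+1}$ has nullity $3$. Moreover
\[
\ind(\Sigma_m)=4m+9-2\lfloor\gamma_*(m+1)+b_*\rfloor,\qquad\nul(\Sigma_m)=3
\]
for a set of $m$ of density one if $\gamma_*$ is irrational, and for all large $m$ outside at most one residue class modulo its denominator if $\gamma_*$ is rational.
\end{corollary}

We do not decide whether $\ell_m$ is ever an integer, that is, whether some $\Sigma_m$ has Jacobi fields other than those of the rotations.

The proof starts from a Fourier decomposition under the rotational symmetries, as in \cite{KZ,Wiy}. The closest earlier result is due to Wiygul \cite{Wiy}. He showed that the \emph{equiangular} six-ended Karcher tower, taken modulo $m$ periods, has index $6m-4\lfloor m\alpha^*\rfloor-3$, because a monotone family of operators on the circle crosses zero exactly once. He also noted the resemblance to the data for $\Sigma_m$. The idea of a single monotone crossing is his. However, the tower in $\Sigma_m$ is not equiangular, and a result on the tower says nothing about the modes whose wavelength is much longer than its period.

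We work on the compact surfaces themselves. There all Fourier modes other than the real ones belong to one affine family of quadratic forms on a fixed space. The Jacobi field of the axial rotation, which gave the lower bounds in \cite{CSW2} following \cite{Choe,KW}, spans an isotropic subspace for the whole family. After this subspace is divided out, positivity in the second mode forces monotonicity in all the others. It then suffices to analyse finitely many low modes and one crossing. Section \ref{sec:tools} contains this reduction, Section \ref{sec:models} treats the limit objects, and Section \ref{sec:exact} passes from these to the surfaces.

\section{Notation and standing assumptions}

\subsection{Forms}
Every symmetric or Hermitian form $q$ below is a compact perturbation of an equivalent scalar product on a Hilbert space. We set $\ind_0q=\ind q+\nul q$, and call $(\ind q,\nul q)$ the \emph{type} of $q$. The number $\ind_0q$ is the least codimension of a subspace on which $q$ is positive definite, and hence coercive. Coercivity survives a small change of the functionals defining the subspace. Thus:
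\begin{itemize}
\item[(F)] If a linear space of continuous functionals separates points (and so is dense), it contains $\ind_0q$ functionals on whose common kernel $q$ is coercive.
\end{itemize}
We apply (F) to integrals against smooth, compactly supported functions.

For a part $\Omega$ of a minimal surface in $\B^3$ the Jacobi form is
\[
Q_\Omega(\phi)=\int_\Omega\bigl(|\nabla\phi|^2-|A|^2|\phi|^2\bigr)-\int_{\Omega\cap\partial\B^3}|\phi|^2 .
\]
On the towers the last term is omitted. We drop $\Omega$ when it is clear. The unit normal is $\nu$ and the outward conormal is $\eta$.

\subsection{The models}\label{subs:models}
In cylindrical coordinates $(r,\theta,z)$ the annulus $\K_0$ is
\[
r=a^{-1}\cosh\tau,\qquad z=a^{-1}(\tau+s),\qquad -s\le\tau\le\tau_1,\qquad a=\cosh s,\quad s>0.
\]
It leaves the equator $\Sp^1$ at the angle $\omega_0=\arcsin(1/a)$ to the horizontal. It meets $\partial\B^3$ orthogonally at $\tau_1$, which means that $(r,z)=(\tanh\tau_1,\sech\tau_1)$ there, or
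\begin{equation}\label{eq:as}
a=\cosh^2\tau_1/\sinh\tau_1,\qquad s=\coth\tau_1-\tau_1 .
\end{equation}
The first equation gives $a\ge2$, so $s>1$. The second then gives $\sinh\tau_1<1$.

We speak of case $\Xi$ and case $\Sigma$. Let $\iota$ be the reflection in $\{z=0\}$ in case $\Xi$, and the half-turn about the $x$-axis in case $\Sigma$. We recall the Karcher--Scherk towers \cite{Kar} from \cite[Proposition 5.12]{CSW2}. In each case the tower $\tow$ is a complete embedded minimal surface, $2\pi$-periodic in $y$, of genus zero in the quotient, and invariant under $\iota$ and the reflections in $\{x=0\}$ and $\{y=\pm\pi/2\}$. Its half $M=\tow\cap\{x\le0\}$ has two wings inclined at the angles $\pm\omega_0$ and, in case $\Sigma$, a third, horizontal wing. The wings approach half-planes exponentially in $t=\sqrt{x^2+z^2}$.

Put $W_\infty=M\cap\{|y|\le\pi/2\}$, with sides $P_\pm=M\cap\{y=\pm\pi/2\}$, and $P=P_+\cup P_-$. The fixed set of $\iota$ cuts $W_\infty$ in two. The Gauss map takes either half conformally onto an octant in case $\Xi$, and onto a lune of angle $\pi/2$ in case $\Sigma$. It sends $P$ to the side in $\{\nu_y=0\}$, and the boundary arc in $\{x=0\}$ into the side in $\{\nu_x=0\}$. In case $\Xi$ the fixed set of $\iota$ goes to the third side. In case $\Sigma$ the fixed set is a half-line, which goes to the rest of the side in $\{\nu_x=0\}$. It runs from an umbilic to the horizontal end, whose image is a vertex of the lune.

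\subsection{The surfaces}
Let $(S,N)$ be $(\Xi_n,n)$ or $(\Sigma_m,m+1)$. Let $S_\infty$ be the limit configuration, whose \emph{pieces} are $\pm\K_0$ and, in case $\Sigma$, the disc $\B^2$. Limits refer to $N\to\infty$, and $C$ denotes constants independent of $N$. The surface $S$ is connected and invariant under $\iota$ and the reflections $r_\pm$ in the planes $\{\theta=\pm\pi/(2N)\}$. Let $d$ be the distance to $\Sp^1$ and
\[
F_N(x,y,z)=e^{x/N}\bigl(\cos\tfrac zN\cos\tfrac yN,\ \cos\tfrac zN\sin\tfrac yN,\ \sin\tfrac zN\bigr),\qquad|z|<\pi N/2 .
\]
We use only the following facts about the construction. They are contained in \cite[Theorems 5.2 and 5.3, Section 5.3, Lemmas 5.18--5.21]{CSW2}, combined with elliptic regularity.
\begin{itemize}
\item[(G1)] Away from $\Sp^1$, $S\to S_\infty$ smoothly up to the boundary, with multiplicity one.
\item[(G2)] On compact sets, $F_N^{-1}(S)\to M$ smoothly up to the boundary, with multiplicity one.
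\item[(G3)] For some $\mu>0$ we have $|A|^2\le C\Theta$, where $\Theta=1+N^2e^{-\mu Nd}$. For $R\ge R_0$ the set $S\cap\{d\ge R/N\}$ has one component, called a wing, for each piece of $S_\infty$. Each wing is a graph over that piece, with gradient as small as we please if $R$ and then $N$ are large.
\end{itemize}
By (G1) and (G2), compact parts of $S_\infty\setminus\Sp^1$ and of $M$ modulo its period are identified equivariantly with parts of $S$ and of its quotient by rotations. We \emph{transplant} functions by these identifications without change of notation.

\subsection{Group actions}
Let $\sigma=\iota$ in case $\Xi$ and $\sigma=r_+\iota$ in case $\Sigma$. In the latter case $\sigma(r,\theta,z)=(r,\theta+\pi/N,-z)$, and on the tower $\sigma(x,y,z)=(x,y+\pi,-z)$. Let $\cV_j$ consist of those $\phi\in H^1(S;\C)$ for which $e^{-ij\theta}\phi$ is invariant under the rotation by $2\pi/N$ and has the same parity under $\sigma$ as $\nu_z$. Define $\cH_j$ in the same way with the opposite parity. Explicitly:
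\begin{itemize}
\item In case $\Xi$, the elements of $\cV_j$ are odd in $z$ and those of $\cH_j$ are even. The space $H^1$ is the $Q$-orthogonal sum of all $\cV_j$ and $\cH_j$, $j\in\Z/N\Z$.
\item In case $\Sigma$, $\cV_j=\{\phi\circ\sigma=e^{i\pi j/N}\phi\}$ and $\cH_j=\cV_{N+j}$. The space $H^1$ is the $Q$-orthogonal sum of the $\cV_j$, $j\in\Z/2N\Z$.
\end{itemize}
Complex conjugation exchanges $j$ and $-j$. The rotations of $\B^3$ give the nonzero elements
\[
\kappa=x\nu_y-y\nu_x\in\cH_0,\qquad\kappa_1=(x+iy)\nu_z-z(\nu_x+i\nu_y)\in\cV_1
\]
of the kernel of $Q$. Under (G2), $\kappa$ and $e^{-i\theta}\kappa_1$ tend to the functions $\nu_y$ and $\nu_z$ on $M$.

\section{Fundamental tools}\label{sec:tools}

\subsection{Reduction to an affine pencil}
Let $W=S\cap\{|\theta|\le\pi/(2N)\}$, with sides again called $P_\pm$. Let $\cX$ be the space of pairs $U=(u,v)\in H^1(W;\R)^2$ with
\[
v=u\ \text{ on }P_+,\qquad v=-u\ \text{ on }P_-,
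\]
and with the following parity under $\iota$. In case $\Sigma$, $u$ is even and $v$ is odd. In case $\Xi$, either both are odd (we write $\cX^V$) or both are even (we write $\cX^H$). For $\gamma\in(0,1)$ put
\[
q_\gamma(U)=\cos^2(\pi\gamma/2)\,Q_W(u)+\sin^2(\pi\gamma/2)\,Q_W(v).
\]
This is an affine function of $\cos\pi\gamma$.

\begin{lemma}[Modes as members of the pencil]\label{lem:pencil}
Let $0<j<N$. In case $\Sigma$, the type of $Q$ on $\cV_j$ equals that of $q_{j/N}$ on $\cX$. In case $\Xi$ the same holds for $\cV_j$ and $\cX^V$, and for $\cH_j$ and $\cX^H$.
\end{lemma}

\begin{proof}
Put $\gamma=j/N$. The antilinear involution $\phi\mapsto e^{i\pi\gamma}\overline{\phi\circ r_+}$ preserves the mode and $Q$, so the type can be computed on the real space of its fixed points. These take values in $e^{\pm i\pi\gamma/2}\R$ on $P_\pm$. Conversely, an $H^1$ function on $W$ with such boundary values extends uniquely, by reflections, to a fixed point. Write $\phi|_W=\cos(\pi\gamma/2)u+i\sin(\pi\gamma/2)v$. The boundary condition becomes $v=\pm u$ on $P_\pm$, and $Q(\phi)=2Nq_\gamma(u,v)$. In case $\Sigma$ the condition $\phi\circ\sigma=e^{i\pi\gamma}\phi$ becomes $\phi\circ\iota=\bar\phi$, which is the stated parity. In case $\Xi$ the parity is evident.
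\end{proof}

\subsection{Removal of the rotation and monotonicity}
The function $\kappa$ is even under $\iota$ and vanishes on $P_\pm$. Set
\[
Z=\{(u,v)\in\cX:u,v\in\R\kappa\},\qquad\cX_0=\{(u,v)\in\cX:Q_W(u,\kappa)=Q_W(v,\kappa)=0\}.
\]
Then $\dim Z$ is $1$ in case $\Sigma$, $0$ for $\cX^V$, and $2$ for $\cX^H$. Since
\begin{equation}\label{eq:constraint}
Q_W(u,\kappa)=\int_{P_+\cup P_-}u\,\partial_\eta\kappa,
\end{equation}
we have $Z\subset\cX_0$, and each $q_\gamma$ induces a form $\hat q_\gamma$ on $\cX_0/Z$. This space does not depend on $\gamma$.

\begin{lemma}[Reduced pencil]\label{lem:reduced}
\begin{itemize}
\item[(i)] $\ind q_\gamma=\dim Z+\ind\hat q_\gamma$ and $\nul q_\gamma=\nul\hat q_\gamma$.
\item[(ii)] If $\hat q_{\gamma_0}$ is positive definite and $\gamma$ lies strictly between $\gamma_0$ and $\gamma_1$, then $\ind_0\hat q_\gamma\le\ind\hat q_{\gamma_1}$.
\item[(iii)] If moreover $\gamma_0<\gamma_1$ and $\hat q_{\gamma_1}$ has type $(1,0)$, there is $\gamma'\in(\gamma_0,\gamma_1)$ such that $\hat q_\gamma$ has type $(0,0)$ on $[\gamma_0,\gamma')$, type $(0,1)$ at $\gamma'$, and type $(1,0)$ on $(\gamma',\gamma_1]$.
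\end{itemize}
\end{lemma}

\begin{proof}
(i) The form $q_\gamma$ vanishes on $Z\times Z$, and $\cX_0$ is the $q_\gamma$-orthogonal space of $Z$. By unique continuation $\partial_\eta\kappa$ does not vanish identically on $P_+$ or on $P_-$. So \eqref{eq:constraint} shows that $Z$ meets the kernel of $q_\gamma$ trivially. Choose a space $Z'$ that $q_\gamma$ pairs dually with $Z$. On $Z\oplus Z'$ the form is nondegenerate, with index $\dim Z$. The orthogonal complement of $Z\oplus Z'$ is a complement of $Z$ in $\cX_0$.

(ii) An affine function of $\cos\pi\gamma$ that is positive at $\gamma_0$ and nonpositive at $\gamma$ is negative at $\gamma_1$.

(iii) Let $\gamma'$ be the first parameter after $\gamma_0$ at which positivity fails. By continuity $\hat q_{\gamma'}$ is nonnegative and degenerate. The rest follows from (ii).
\end{proof}

\section{Index and nullity of the models}\label{sec:models}

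\subsection{The limit configuration}
For functions of class $H^1$ on each piece of $S_\infty$, let $Q_\infty$ be the sum of the Jacobi forms of the pieces, with one change. On the equator the boundary term of each piece is taken to be $-\beta\int_{\Sp^1}|\phi|^2$, where $\beta=\partial_\eta\kappa_1/\kappa_1$. Then $\kappa_1$ is in the kernel on each piece. On the disc $\beta=1$. On $\K_0$ the function $\kappa_1$ is a multiple of $h(\tau)e^{i\theta}$, where $h=\sinh\tau+(\tau+s)\sech\tau$, so $\beta=(a^2+1)/(a\sinh s)$.

Fix a smooth cutoff function $\chi_0(d)$ that equals $1$ near $\Sp^1$ and has small support. On $S$ and on $S_\infty$ put
\[
\chi=\chi_0e^{i(j-1)\theta},\qquad\psi=\chi\kappa_1 .
\]
Let $\cH_j^\infty$ consist of the functions with angular dependence $e^{ij\theta}$, zero trace on $\Sp^1$, and the parity in $z$ that $\cH_j$ has under $\sigma$. Let $\cV_j^\infty$ be the sum of $\C\psi$ and the corresponding space with the other parity. Only elements of $\cV_j^\infty$ can be nonzero on the disc.

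\begin{lemma}[Low modes of $S_\infty$]\label{lem:outer}
For $j=0,1,2$ the type of $Q_\infty$ is respectively
\[
(2,0),\ (1,1),\ (0,0)\ \text{ on }\cV^\infty_j,\qquad\qquad(1,0),\ (1,0),\ (0,0)\ \text{ on }\cH^\infty_j .
\]
\end{lemma}

\begin{proof}
The contribution of $f(\tau)e^{ij\theta}$ on $\K_0$ is $2\pi$ times
\[
T_j(f)=\int_{-s}^{\tau_1}\bigl(|f'|^2+(j^2-2\sech^2\tau)|f|^2\bigr)d\tau-\tanh\tau_1\,|f(\tau_1)|^2-\beta|f(-s)|^2 .
\]
The form of the disc is positive on functions with zero trace, positive for $j=2$, and nonnegative with kernel spanned by $re^{i\theta}$ for $j=1$.

For $j=2$ the Jacobi equation has the solution $\cosh^2\tau$. Hence
\[
T_2(f)=\int\cosh^4\tau\,\bigl|(f\sech^2\tau)'\bigr|^2+\tanh\tau_1\,|f(\tau_1)|^2+\frac{a^2-3}{a\sinh s}|f(-s)|^2 ,
\]
which is positive definite because $a\ge2$.

The kernel element $h$ of $T_1$ has exactly one zero $\tau_0\in(-s,\tau_1)$, because $h\cosh\tau$ is increasing and changes sign. By Sturm's theorem $T_1$ has type $(1,1)$. The same holds on $\cV_1^\infty$ in case $\Sigma$, since this space is a complement of the kernel of the disc in the space with uncoupled traces. Passing from $j=1$ to $j=0$ strictly lowers the form, so the index on $\cV^\infty_0$ is at least $2$.

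Now impose $f(-s)=0$. The function $h\mathbf 1_{[\tau_0,\tau_1]}$ has $T_1=0$ and is not in the kernel, so $T_1$ and $T_0$ have index at least $1$. If also $f(0)=0$, comparison with the solution $\tanh\tau$ gives
\[
T_0(f)=\int\tanh^2\tau\,\bigl|(f\coth\tau)'\bigr|^2+\frac{1-\sinh^2\tau_1}{\sinh\tau_1\cosh\tau_1}|f(\tau_1)|^2 ,
\]
which is positive definite. So $T_0$ and $T_1$ have type $(1,0)$ on $\{f(-s)=0\}$. Finally, the functions with zero trace have codimension one in $\cV_0^\infty$, so $\ind_0\le2$ there.
\end{proof}

\subsection{Periodic functions on the towers}
Let $\cE$ be the space of functions on $M$ modulo its period with finite Dirichlet energy, with norm $\|w\|_\cE^2=\int|\nabla w|^2+\int_{t<R_0}|w|^2$. It is the $H^1$ space of the conformal compactification, so compactly supported functions are dense in it. Write $\cE=\cE^V\oplus\cE^H$ according to the parity under $\sigma$, with $\nu_z\in\cE^V$ and $\nu_y\in\cE^H$. We also split $\cE$ into four classes, according to the parity under $\iota$ and under the reflections in $\{y=\pm\pi/2\}$. On $W_\infty$ the latter parity amounts to a Neumann (N) or Dirichlet (D) condition on $P$. Set $k=0$ in case $\Xi$ and $k=1$ in case $\Sigma$.

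\begin{lemma}[cf.\ {\cite[Lemma 5.13]{CSW2}}]\label{lem:periodic}
The types of $Q$, with generators of the kernels, are
\[
\begin{array}{c|cccc}
&(\mathrm N,\text{even})&(\mathrm N,\text{odd})&(\mathrm D,\text{even})&(\mathrm D,\text{odd})\\\hline
\Xi&(1,0)&(0,1),\ \nu_z&(0,1),\ \nu_y&(0,0)\\
\Sigma&(1,1),\ \nu_z&(1,0)&(0,1),\ \nu_y&(0,0)
\end{array}
\]
In particular $Q$ has type $(k,1)$ on $\cE^V$ and type $(1,1)$ on $\cE^H$.
\end{lemma}

\begin{proof}
The Gauss map turns $Q$ into the form of $-\Delta-2$ on the octant or the lune. When each side carries a single boundary condition, the eigenfunctions are spherical harmonics, and we read off the entry. In the two odd classes of case $\Sigma$, the Dirichlet condition holds on a proper subarc of the side in $\{\nu_x=0\}$. By unique continuation the eigenvalues then lie strictly between those for the Neumann and for the Dirichlet condition on that whole side. This gives the remaining two entries.
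\end{proof}

\subsection{The threshold of the six-ended tower}
For the rest of this section we are in case $\Sigma$. Define $\cX^\infty$, $\cX_0^\infty$, $Z$ and $q_\gamma^\infty$ as in Section \ref{sec:tools}, with $W_\infty$ and $\nu_y$ in place of $W$ and $\kappa$. On an arc of bounded length that crosses a wing from $P_-$ to $P_+$, the function $u-v$ vanishes at one end and $u+v$ at the other. Hence, on such an arc,
\begin{equation}\label{eq:poincare}
\int|U|^2\le C\int|\nabla U|^2 .
\end{equation}
So $q_\gamma^\infty$ is a compact perturbation of a coercive form, and Lemma \ref{lem:reduced} applies with the same proof. If $U$ is in the kernel, testing with $e^{2\lambda\min(t,R)}U$ and using \eqref{eq:poincare} shows that $e^{\lambda t}U\in H^1$ for small $\lambda>0$.

\begin{proposition}[Single crossing]\label{prop:threshold}
There is $\gamma_*\in(0,1)$ such that $q^\infty_\gamma$ has type $(1,0)$ for $\gamma<\gamma_*$, type $(1,1)$ for $\gamma=\gamma_*$, and type $(2,0)$ for $\gamma>\gamma_*$. A generator $U_*=(u_*,v_*)$ of the kernel satisfies $Q(v_*)<0\le Q(u_*)$. Moreover $\cX_0^\infty$ contains a compactly supported pair $(u,v)$ with $Q(v)<0$.
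\end{proposition}

\begin{proof}
\emph{Step 1: $\ind_0\hat q^\infty_\gamma\le1$.} In the class (N, even), which has type $(1,1)$, the function $\nu_y|_{W_\infty}$ is isotropic and not in the kernel. As in Lemma \ref{lem:reduced}(i), $Q$ is nonnegative on its $Q$-orthogonal space, with kernel spanned by $\nu_y$ and $\nu_z$. But $\nu_z\notin L^2$. So for $U\in\cX_0^\infty$ we have $Q(u)\ge0$, with equality only if $u\in\R\nu_y$. In that event $v$ lies in the class (D, odd), and $Q(v)>0$ unless $U\in Z$. Consequently
\begin{equation}\label{eq:vneg}
U\in\cX_0^\infty\setminus Z,\quad q_\gamma^\infty(U)\le0\qquad\Longrightarrow\qquad Q(v)<0 .
\end{equation}
The claim follows, since the class (N, odd) has index $1$.

\emph{Step 2: positivity for small $\gamma$.} Otherwise there are $\gamma_i\to0$ and $U_i=(u_i,v_i)$ as in \eqref{eq:vneg}, normalized by $\int|A|^2v_i^2=1$. Then $v_i$ is bounded in the energy norm and $Q(u_i)\to0$. After subtracting multiples of $\nu_y$ we have $u_i=\alpha_i\nu_z+o(1)$ in that norm. The $\alpha_i$ are bounded because $u_i=\pm v_i$ on $P_\pm$. A subsequence converges weakly to a pair $(\alpha\nu_z,v)$ with $v\ne0$ and $Q(v)\le0$. This pair satisfies \eqref{eq:poincare}, so $\alpha=0$. Then $v$ lies in the class (D, odd), a contradiction.

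\emph{Step 3: negativity for $\gamma$ near $1$.} Let $X$ be the position vector. The Jacobi field $g=X\cdot\nu$ on $W_\infty$ is odd, bounded and of finite energy. Since $\eta$ is a principal direction along the boundary, $\partial_\eta g=0$ on $\{x=0\}$ and $\partial_\eta g=y\,\partial_\eta\nu_y$ on $P$. Thus
\begin{equation}\label{eq:dilation}
Q(v,g)=\int_Py\,v\,\partial_\eta\nu_y .
\end{equation}
Let $X'=(x,0,z)$, and let dots denote derivatives by arc length along $P$. By minimality, $y(\partial_\eta\nu_y)\nu=\frac\pi2\ddot X'$ on $P$. The curves of $P$ have six ends at infinity, and their other endpoints lie on $\{x=0\}$, where $X'\cdot\dot X'=0$. Writing $L_R$ for the length of $P\cap\{t\le R\}$, we obtain
\[
Q(g)=\frac\pi2\int_PX'\cdot\ddot X'=\lim_{R\to\infty}\Bigl(3\pi R-\frac\pi2L_R\Bigr).
\]
Apply the divergence theorem on $W_\infty\cap\{t\le R\}$ to $X'$ and to $(0,y,0)$. It gives $\int(1+\nu_y^2)=3\pi R+o(1)$ and $\int(1-\nu_y^2)=\frac\pi2L_R+o(1)$. Hence $Q(g)=2\int\nu_y^2>0$.

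The class (N, odd) has type $(1,0)$, so the $Q$-orthogonal space of $g$ contains a function $v$ with $Q(v)<0$. By density we may take $v$ with compact support. Put $u=2yv/\pi$. Then $(u,v)\in\cX_0^\infty$ by \eqref{eq:dilation}, and $q_\gamma^\infty(u,v)<0$ for $\gamma$ near $1$.

Lemma \ref{lem:reduced} now gives $\gamma_*$. Since $U_*\in\cX_0^\infty\setminus Z$, Step 1 gives the signs.
\end{proof}

\subsection{An equation for the threshold}
Put $c=1-\cos\omega_0$ and $p=c(2-c)/(1-c^2)$, and define
\begin{gather*}
\Omega(\zeta)=(\zeta-1)^{(\gamma-3)/2}(\zeta+1)^{-(\gamma+1)/2}(\zeta-c)^{-\gamma-1}(\zeta+c)^{\gamma-2},\\
\varphi_1=\zeta^2-p(1-\zeta^2),\qquad\varphi_2=\zeta^2+p(1-\zeta^2),\qquad\varphi_3=\zeta\sqrt{1-\zeta^2},\\
B_1=1,\qquad B_2=\zeta,\qquad B_3=\zeta^3+(c+\gamma-1-2c\gamma)\zeta^2 .
\end{gather*}
With $(\epsilon_1,\epsilon_2,\epsilon_3)=(-1,1,1)$, and with integrals taken as Hadamard finite parts, let
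\begin{equation}\label{eq:det}
D(\gamma)=\det\Bigl(\int_c^1\varphi_iB_j|\Omega|\,d\zeta+\epsilon_i\int_{-1}^{-c}\varphi_iB_j|\Omega|\,d\zeta\Bigr)_{1\le i,j\le3}.
\end{equation}

\begin{proposition}\label{prop:det}
The number $\gamma_*$ is the only zero of $D$ in $(0,1)$.
\end{proposition}

\begin{proof}
The map $\sigma$ acts holomorphically on $\tow$, and the quotient is a sphere with four punctures. Choose a coordinate $\zeta$ on it so that one half of $W_\infty$ is the first quadrant, with $P=(0,1)$, the half-line equal to $(1,\infty)$, and the umbilic at $\infty$. The horizontal ends are $\pm1$, and the others are $\pm c$ for some $c\in(0,1)$. The reflection $\mathsf R$ in $\{x=0\}$ acts by $\zeta\mapsto-\bar\zeta$.

By Section \ref{subs:models}, the Gauss map is $\sqrt{p(1-\zeta^2)}/\zeta$ in a suitable stereographic coordinate, for some $p>0$. So, up to the signs of its components, $\partial X$ is a constant multiple of
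\[
\frac{\Phi\,d\zeta}{(1-\zeta^2)(\zeta^2-c^2)},\qquad\Phi=(\varphi_1,\ i\varphi_2,\ 2\sqrt p\,\varphi_3).
\]
Loops around $1$ and $c$ shift $y$ by $\pm\pi$ and $\mp2\pi$. Comparing residues gives $p(1-c^2)=c(2-c)$, and then $1-c=\cos\omega_0$, as above.

As in Lemma \ref{lem:pencil}, $q_\gamma^\infty$ is degenerate exactly when $\tow$ has a nonzero complex Jacobi field $\phi$ that is even in $x$, has finite energy per period, and satisfies $\phi\circ\sigma=e^{i\pi\gamma}\phi$. We use the correspondence of Montiel--Ros \cite{MR} and Ejiri--Kotani \cite{EK}. Away from the umbilics, $Y=\phi\nu+\nabla\phi$ (with the gradient taken on the Gauss sphere) is harmonic and $dY\perp\nu$, and $\partial Y=\Phi\omega$ for a holomorphic form $\omega$. Conversely, any such $Y$ arises from the Jacobi field $\phi=Y\cdot\nu$.

After conjugating $\phi$ if necessary, $\omega$ has the same monodromy as $\Omega$. Let $w$ be a local coordinate at an end of $\tow$ modulo its period. The decay of $\phi$ gives $\partial Y=O(|w|^{\varepsilon-2})\,dw$ for some $\varepsilon>0$. At the umbilic, $Y=O(|\zeta|)$. These bounds say exactly that $\omega=B\,\Omega\,d\zeta$ for a polynomial $B$ of degree at most $3$. The residue of $\partial Y$ at $\infty$ is a multiple of a null vector, and that of $\bar\partial Y$ is a multiple of the conjugate vector. As $Y$ is single-valued there, both vanish. This means that $B\in\operatorname{span}(B_1,B_2,B_3)$.

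Thus $Y(\zeta)=G(\zeta)+\mathsf RG(-\bar\zeta)$, where $G$ is a primitive of $\Phi\omega$ on $\C\setminus[-1,1]$. None of the multipliers equals $1$. So $Y$ has the required monodromy if and only if its expansions at $1$ and $c$ have no constant term. In terms of finite parts on the upper side of the slit, this reads
\[
G(1)+\mathsf RG(-1)=0=G(c)+\mathsf RG(-c).
\]
Let $I_1,I_2,I_3$ be the integrals of a component of $\Phi\omega$ over $(c,1)$, $(-c,c)$, $(-1,-c)$. For the $y$ and $z$ components the constant in $G$ is free, and the condition is $I_1=I_3$. For the $x$ component it is $I_2=0=I_1+I_3$. The vanishing of the integral around the slit makes $I_2$ a nonzero multiple of $I_1+I_3$, so this is a single condition. On $(c,1)$ and $(-1,-c)$ the function $\Omega$ is the same constant times $\operatorname{sgn}(\zeta)|\Omega|$. The three conditions therefore have a solution $B\ne0$ exactly when $D(\gamma)=0$.

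A nonzero $\phi$ gives $B\neq0$, since a constant $Y$ with this monodromy vanishes. Conversely, a solution $B\ne0$ gives $\phi=Y\cdot\nu\neq0$. The form $d\phi=Y\cdot d\nu$ is $O(|w|^{\varepsilon-1})$ at the ends and bounded at the umbilic. Hence $\phi$ is a smooth Jacobi field of finite energy. Now apply Proposition \ref{prop:threshold}.
\end{proof}

\begin{remark}
For $a\approx2.3328$ one has $c\approx0.09654$, and numerically $D$ vanishes at $\gamma\approx0.521$. The proofs in the last two subsections do not use the value of $\omega_0$. For the equiangular tower, where $c=1/2$, the determinant vanishes numerically at the value $\alpha^*\approx0.4324$ reported in \cite{Wiy}. These evaluations were made without error control.
\end{remark}

\section{Exact index of the two sequences}\label{sec:exact}

\subsection{Spectral convergence in the low modes}

\begin{proposition}[Low modes]\label{prop:low}
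For $j\in\{0,1,2\}$ and large $N$,
\begin{align*}
\ind Q|_{\cV_j}&\ge k+\ind Q_\infty|_{\cV_j^\infty},&\ind_0Q|_{\cV_j}&\le k+\ind_0Q_\infty|_{\cV_j^\infty},\\
\ind Q|_{\cH_j}&\ge1+\ind Q_\infty|_{\cH_j^\infty},&\ind_0Q|_{\cH_j}&\le2+\ind_0Q_\infty|_{\cH_j^\infty}.
\end{align*}
\end{proposition}

\begin{proof}
\emph{Step 1: weighted inequalities.} For small $\delta>0$ let $S_\delta=S\cap\{d<\delta\}$, and put
\[
E_\delta(w)=\int_{S_\delta}|\nabla w|^2+N^2\int_{S_{R_0/N}}|w|^2,\qquad\|w\|^2=\int_S\bigl(|\nabla w|^2+\Theta|w|^2\bigr).
\]
By (G2), the trace inequality on the rescaled set $NS_{R_0/N}$ holds with a uniform constant. Integrating from there along the wings, we find for $R_0/N\le\delta'\le\delta$ that
\begin{equation}\label{eq:trace}
\int_{S_\delta\cap\partial\B^3}|w|^2\le CN^{-1}E_\delta(w),\qquad\int_{S\cap\{d=\delta'\}}|w|^2\le C\delta' E_\delta(w).
\end{equation}
Integration in $\delta'$ gives, for $R\ge R_0$,
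\begin{equation}\label{eq:tail}
\int_{S_\delta\setminus S_{R/N}}\Theta|w|^2\le C\bigl(\delta^2+(1+R)e^{-\mu R}\bigr)E_\delta(w).
\end{equation}
In particular, for fixed $\delta$, $\|w\|^2$ is uniformly comparable to $E_\delta(w)+\|w\|^2_{H^1(S\setminus S_\delta)}$.

\emph{Step 2: coercivity near the equator.} By (F) and Lemma \ref{lem:periodic}, there are $k+1$ compactly supported functionals on $\cE^V$, and $2$ on $\cE^H$, on whose common kernel $Q\ge2\vartheta\|\cdot\|_\cE^2$, with $0<\vartheta\le1/2$. Let $\mathcal W$ be the space of those $w$ in $\cV_j$, or in $\cH_j$, for which these functionals vanish on $e^{-ij\theta}w$. We claim that, for each small $\delta$ and large $N$,
\begin{equation}\label{eq:coercive}
Q_{S_\delta}(w)\ge\vartheta E_\delta(w)\qquad\text{for all }w\in\mathcal W .
\end{equation}
Take any sequence $w_N\in\mathcal W$ with $E_\delta(w_N)=N$. A subsequence of $e^{-ij\theta}w_N$ converges on $M$, weakly in $H^1_{\rm loc}$, to some $w$ in the common kernel with $\|w\|_\cE\le1$. The convergence is strong in $L^2_{\rm loc}$. By \eqref{eq:trace}, \eqref{eq:tail} and (G3),
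\[
\liminf N^{-1}Q_{S_\delta}(w_N)\ge1-\|w\|_\cE^2+Q(w)-C\delta^2\ge2\vartheta-C\delta^2 .
\]
This proves the claim.

\emph{Step 3: the function $\psi$.} Since $\kappa_1$ is in the kernel of $Q$,
\begin{equation}\label{eq:psi}
Q(\psi,w)=\int_S(\kappa_1\nabla\bar w-\bar w\nabla\kappa_1)\cdot\nabla\chi .
\end{equation}
The same identity holds for $Q_\infty$. As $|\nabla\kappa_1|\le C\Theta^{1/2}$, the part of the integral over $S_\delta$ is at most $C|S_\delta|^{1/2}\|w\|$. Also $|S_\delta|\le C(\delta+N^{-1})$. For $w=\psi$ the integrand is
\[
|\kappa_1|^2|\nabla\chi|^2+\bar\chi\,(\kappa_1\nabla\bar\kappa_1-\bar\kappa_1\nabla\kappa_1)\cdot\nabla\chi .
\]
In the bracket, the terms that contain $\nabla\nu$ and no factor $z$ cancel, and $|z||A|\le C$ by (G3). So this integrand is uniformly bounded. Hence $Q(\psi)\to Q_\infty(\psi)$. Also $Q(\psi,w_N)\to Q_\infty(\psi,w)$ whenever $\|w_N\|$ is bounded and $w_N\to w$ weakly away from $\Sp^1$.

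\emph{Step 4: upper bounds.} Consider $\cV_j$. The functionals of Step 2 do not all vanish on $\nu_z$, because $Q(\nu_z)=0$. Since $e^{-ij\theta}\psi\to\nu_z$, we have $\psi\notin\mathcal W$, and $\mathcal W\oplus\C\psi$ has codimension at most $k$. By (F), choose $\ind_0Q_\infty|_{\cV^\infty_j}$ functionals, supported away from $\Sp^1$, on whose common kernel $Q_\infty$ is positive definite. It suffices to show that $Q$ is positive definite on the subspace of $\mathcal W\oplus\C\psi$ where they vanish.

Otherwise this subspace contains, along a subsequence, functions $\alpha_N\psi+w_N$ with $Q\le0$ and $|\alpha_N|^2+\|w_N\|^2=1$. We may assume that $\alpha_N\to\alpha$ and that $w_N\to w$ weakly away from $\Sp^1$. By \eqref{eq:trace}, $w$ has zero trace on $\Sp^1$, so $\alpha\psi+w\in\cV_j^\infty$. By \eqref{eq:coercive}, $Q(w_N)\ge Q_{S\setminus S_\delta}(w_N)$. Letting $N\to\infty$ and then $\delta\to0$ gives $\liminf Q(w_N)\ge Q_\infty(w)$. With Step 3 this yields $Q_\infty(\alpha\psi+w)\le0$. Thus $\alpha\psi+w=0$, and so $\alpha=0$ and $w=0$. Then, for fixed small $\delta$,
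\[
o(1)\ge Q(w_N)\ge\vartheta E_\delta(w_N)+\int_{S\setminus S_\delta}|\nabla w_N|^2-o(1).
\]
Hence $\|w_N\|\to0$, a contradiction. For $\cH_j$ the argument is the same with $\alpha_N=0$, and $\mathcal W$ has codimension at most $2$.

\emph{Step 5: lower bounds.} Choose a maximal negative subspace for $Q_\infty$ consisting of functions $\alpha\psi+w$ with $w$ supported away from $\Sp^1$, and $\alpha=0$ in the case of $\cH_j$. Its transplant is negative by Step 3. If the relevant summand of $\cE$ has index $1$, take a compactly supported $\phi$ in it with $Q(\phi)<0$, and add the transplant of $N^{-1/2}e^{ij\theta}\phi$. The value of $Q$ on this function tends to $Q(\phi)$. It pairs to zero with the functions $w$, and its pairing with $\psi$ is $O(N^{-1/2})$ by \eqref{eq:psi}.
\end{proof}

\subsection{Spectral convergence in the remaining modes}

\begin{lemma}[Convergence of the pencil]\label{lem:bloch}
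In case $\Sigma$, let $\gamma=\gamma(N)$ tend to $\gamma_\infty\in(0,1)$. Suppose $U_N\in\cX$ has unit $H^1$ norm on the rescaled wedge $NW$, and $q_\gamma(U_N)\le0$. Then a subsequence converges weakly in $H^1_{\rm loc}$ to some $U\in\cX^\infty\setminus\{0\}$ with $q^\infty_{\gamma_\infty}(U)\le0$. For large $N$,
\[
\ind q^\infty_{\gamma_\infty}\le\ind q_\gamma\le\ind_0q_\gamma\le\ind_0q^\infty_{\gamma_\infty}.
\]
\end{lemma}

\begin{proof}
By (G3), the wings of $NW$ are foliated by arcs of bounded length, on which \eqref{eq:poincare} holds. On $NW$ the potential is at most $C(N^{-2}+e^{-\mu Nd})$, and the boundary term is $O(N^{-1})$ times the squared $H^1$ norm. So there are $\vartheta,R>0$ with $q_\gamma(U_N)\ge\vartheta-C\int_{t\le R}|U_N|^2$, which shows that $U\ne0$. The same bounds show that the potential term converges. Lower semicontinuity then gives $q^\infty_{\gamma_\infty}(U)\le0$. The upper bound follows from this and (F). The lower bound follows by transplanting a compactly supported negative subspace.
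\end{proof}

\begin{proposition}[Types of all modes]\label{prop:modes}
Let $N$ be large. In case $\Xi$ the types of $Q$ are
\[
\begin{array}{c|ccc}
&j=0&j=\pm1&2\le j\le N-2\\\hline
\cV_j&(2,0)&(1,1)&(0,0)\\
\cH_j&(2,1)&(3,0)&(2,0)
\end{array}
\]
In case $\Sigma$ there are numbers $\gamma_N\to\gamma_*$ such that $q_{\gamma_N}$ is degenerate and, with $\ell=N\gamma_N$, the types are
\[
\begin{array}{c|ccccccc}
j&0&1&2\le j<\ell&j=\ell&\ell<j\le N-2&N-1&N\\\hline
\cV_j&(3,0)&(2,1)&(1,0)&(1,1)&(2,0)&(3,0)&(2,1)
\end{array}
\]
\end{proposition}

\begin{proof}
Combine Proposition \ref{prop:low} and Lemma \ref{lem:outer} with the kernel elements $\kappa_1$ and $\kappa$. The types on $\cV_0,\cV_1,\cV_2,\cH_0$ are $(k+2,0)$, $(k+1,1)$, $(k,0)$, $(2,1)$. Moreover $\ind_0\le3$ on $\cH_1$ and $\ind_0\le2$ on $\cH_2$.

In case $\Xi$, Lemmas \ref{lem:pencil} and \ref{lem:reduced}(i) show that both reduced pencils are positive definite at $\gamma=2/N$. By conjugation they are so at $1-2/N$, and hence at all parameters in between. This gives the last column.

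In case $\Sigma$, $\hat q_{2/N}$ is positive definite. Since $\cV_{N-2}=\overline{\cH_2}$, we have $\ind_0\hat q_{1-2/N}\le1$. By Lemma \ref{lem:bloch} and Proposition \ref{prop:threshold}, for large $N$ the form $\hat q_\gamma$ has type $(0,0)$ at any fixed $\gamma<\gamma_*$ and type $(1,0)$ at any fixed $\gamma>\gamma_*$. By Lemma \ref{lem:reduced}(ii), $\hat q_{1-2/N}$ has type $(1,0)$. Lemma \ref{lem:reduced}(iii) now gives $\gamma_N\to\gamma_*$ and the entries for $2\le j\le N-2$.

It remains to show in both cases that the index on $\cH_1$ is at least $3$. Put $\gamma=1-1/N$, and work in $\cX^H$ in case $\Xi$. We need $\ind\hat q_\gamma\ge1$ in case $\Xi$ and $\ind\hat q_\gamma\ge2$ in case $\Sigma$. Take a real, rotationally invariant $f$, supported away from $\Sp^1$, such that $fe^{i\theta}\in\cH_1^\infty$ has $Q_\infty<0$. Transplant $f$ and set
\[
U=\Bigl(\frac{f\sin\theta}{\sin(\pi/2N)},\ \frac{f\cos\theta}{\cos(\pi/2N)}\Bigr)\in\cX .
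\]
Then $U$ is uniformly bounded, and $q_\gamma(U)=Q(fe^{i\theta})/(2N)\le-\vartheta/N$ for some $\vartheta>0$. On the support of $f$ the function $\kappa$ is bounded in $C^2$ and vanishes on both $P_+$ and $P_-$. By Rolle's theorem $\partial_\eta\kappa=O(N^{-1})$ there. So the constraints \eqref{eq:constraint} have size $O(N^{-1})$ on $U$.

Fix $\dim Z$ compactly supported pairs on $W_\infty$ on which the limiting constraints are independent. Adding their transplants, with coefficients $O(N^{-1})$, turns $U$ into an element $U'\in\cX_0$. As the supports are disjoint, $q_\gamma(U')\le-\vartheta/N+O(N^{-2})<0$. This settles case $\Xi$.

In case $\Sigma$, also transplant the compactly supported pair $(u,v)$ of Proposition \ref{prop:threshold}, and correct it with a coefficient $o(1)$ to get $U''\in\cX_0$. Then $q_\gamma(U'')\to Q(v)<0$ and $q_\gamma(U',U'')=O(N^{-1})$. So $q_\gamma$ is negative definite on the plane spanned by $U'$ and $U''$.
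\end{proof}

\subsection{First-order expansion of the threshold}
We are now in case $\Sigma$. To find $N\gamma_N$ up to $o(1)$ we need the surface near the equator to first order in $1/N$. For $\tau$ near $\tau_1$ let $\rho_\tau(z)=\cosh(a(\tau)z-s(\tau))/a(\tau)$, with $a(\tau)$ and $s(\tau)$ given by the formulas \eqref{eq:as}. These are the profiles of the catenoids that meet the sphere orthogonally at height $\sech\tau$. Let $\{x=x_0-z\cot\omega_0\}$ be the plane asymptotic to the upper wing of $M$.

By (G3), after enlarging $R_0$, the upper wing of $S$ is a graph $r=\rho(\theta,z)$ with bounded gradient for $R_0/N\le z\le z_N$. Here $z_N$ is the least height on its upper boundary. Define $\tau_N$ by $\sech\tau_N=z_N$, so that $\tau_N\to\tau_1$. Let $\cF_N$ be the vertical flux $\int\partial_\eta z$ through this wing, and put $\varpi(z)=N^{-1}+e^{-\mu Nz/2}$.

\begin{lemma}[The upper wing]\label{lem:wing}
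We have $N|\rho-\rho_{\tau_N}|+|\nabla(\rho-\rho_{\tau_N})|\le C\varpi$ and $N(\rho_{\tau_N}(0)-1)\to x_0$. The sequences $N(\tau_N-\tau_1)$ and $N(\cF_N-2\pi/a)$ converge.
\end{lemma}

\begin{proof}
Bars denote means in $\theta$. By (G3), $|\nabla^2\rho|\le CN\varpi$. Since $\rho$ has period $2\pi/N$,
\[
N|\rho-\bar\rho|+|\rho_z-\bar\rho_z|+|\rho_\theta|\le C\varpi .
\]
The area integrand is $\mathcal L=(\rho^2(1+\rho_z^2)+\rho_\theta^2)^{1/2}$. With $\xi=\overline{\mathcal L_{\rho_z}}$, the minimal surface equation gives $\xi'=\overline{\mathcal L_\rho}$. Expand both means around $(\bar\rho,\bar\rho_z,0)$. The linear terms have mean zero. So $(\bar\rho,\xi)$ solves the first-order system for catenoid profiles up to an error $O(\varpi^2)$.

At the lowest point of the upper boundary, $(\rho,\rho_z)$ equals the Cauchy data of $\rho_{\tau_N}$, by the free boundary condition. By (G1) and periodicity, $\rho$ and $\rho_z$ oscillate by $O(N^{-2})$ at that height. Since $\int_z^{z_N}\varpi^2\le CN^{-1}\varpi(z)$, Gronwall's inequality shows that $(\bar\rho,\xi)$ differs from the data of $\rho_{\tau_N}$ by at most $CN^{-1}\varpi$. This proves the first assertion. Evaluating $\cF_N=2\pi\,\overline{\mathcal L-\rho_z\mathcal L_{\rho_z}}$ at a fixed positive height gives $\cF_N=2\pi/a(\tau_N)+O(N^{-2})$.

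Now take $z=R/N$ in the first assertion, use (G2), and let $N\to\infty$ and then $R\to\infty$. We obtain $N(\rho_{\tau_N}(0)-1)\to x_0$. Finally $\rho_{\tau_1}(0)=1$ and
\[
\partial_\tau\log\rho_\tau(0)\big|_{\tau_1}=\coth\tau_1\,(1-\tanh s\coth\tau_1)-2\tanh\tau_1<0,
\]
because $\tanh s\ge\sqrt3/2$ and $\coth\tau_1>\sqrt2$. So $N(\tau_N-\tau_1)$ converges, and hence so does $N(\cF_N-2\pi/a)$.
\end{proof}

\begin{lemma}[The tower region]\label{lem:graph}
Let $T=(\log N)^2$. Over $M\cap\{t\le T\}$ the surface $F_N^{-1}(S)$ is the normal graph of a function $f_N$, and $Nf_N$ converges in $C^2_{\rm loc}(M)$. For each $\lambda\in(0,1)$,
\[
|f_N|+|\nabla f_N|+|\nabla^2f_N|\le C_\lambda N^{-1}e^{\lambda t}\qquad\text{on }\{t\le T-1\}.
\]
\end{lemma}

\begin{proof}
Put $\epsilon=1/N$. The surface is minimal for the metric $g_\epsilon=e^{2\epsilon x}(dx^2+\cos^2(\epsilon z)dy^2+dz^2)$, which depends smoothly on $\epsilon$. On $\{R\le t\le T+1\}$ its wings lie within $Ce^{-\mu R\sin\omega_0/4}+o(1)$ of the asymptotic planes in $C^1$. For the inclined wings this follows from Lemma \ref{lem:wing}. For the horizontal wing it follows from (G3), because its height is odd and periodic in $y$. Together with (G2) and elliptic regularity, this shows that $f_N$ exists and tends to zero in $C^3(\{t\le T\})$. It belongs to the symmetry class (N, odd) and satisfies the Neumann condition on $\{x=0\}$.

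Let $\mathsf H(\epsilon,f)$ be the mean curvature of the graph of $f$ in the metric $g_\epsilon$. The equation $\mathsf H(\epsilon,f_N)=0$ can be written as $L_Nf_N=-\mathsf H(\epsilon,0)$. The right-hand side is $O(\epsilon)$ in $C^1$, and the coefficients of $L_N$ tend uniformly, in H\"older norm, to those of the Jacobi operator of $M$. Also $\cF_N=\cF(\epsilon,f_N)$, where $\cF$ depends smoothly on $\epsilon$ and on the $1$-jet of $f$ along a fixed cross-section of the upper wing, and $\cF(0,0)=2\pi/a$. Let $\cF'$ be its derivative in $f$ at $(0,0)$.

We claim that a Jacobi field $f$ in this symmetry class with $|f|\le Ce^{\lambda t}$ and $\cF'(f)=0$ vanishes. Since $\lambda<1$, on each wing $f$ is asymptotic to $\alpha_0+\alpha_1t$. On the horizontal wing $\alpha_1=0$ by oddness. On Jacobi fields $\cF'$ does not depend on the cross-section. Evaluating it far out gives $\pm2\pi\alpha_1\cos\omega_0$, so $\alpha_1=0$ on the inclined wings too. Hence $f\in\cE$, and $f=0$ by Lemma \ref{lem:periodic}.

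Let $m_N=\max_{t\le T}e^{-\lambda t}|f_N|$, attained at $p_N$. Suppose that $Nm_N\to\infty$ along a subsequence. Then $e^{\lambda t(p_N)}\le N$, so $T-t(p_N)\to\infty$. If $t(p_N)\to\infty$, translates of $f_N/f_N(p_N)$ subconverge to a nonzero harmonic function on $\R\times(\R/2\pi\Z)$ bounded by $Ce^{\lambda t}$, $t\in\R$. Fourier expansion shows that no such function exists. If $t(p_N)$ stays bounded, $f_N/m_N$ subconverges to a nonzero Jacobi field $f$ with $|f|\le e^{\lambda t}$. By Lemma \ref{lem:wing}, $\cF'(f)=0$, which contradicts the claim.

Thus $m_N=O(\epsilon)$, and Schauder estimates give the stated bound. Every subsequential limit $f$ of $Nf_N$ solves the same inhomogeneous Jacobi equation. By Lemma \ref{lem:wing} it has the same value of $\cF'(f)$. By the claim the limit is unique.
\end{proof}

Pull the forms $q_\gamma$ back to $W_\infty\cap\{t\le T-1\}$ by the graph map. Their coefficients are smooth functions of $\epsilon$ and the $2$-jet of $f_N$. By Lemma \ref{lem:graph}, the coefficients of $N(q_\gamma-q_\gamma^\infty)$ are bounded by $C_\lambda e^{\lambda t}$ and converge locally uniformly. Let $\dot q$ be the limiting form at $\gamma=\gamma_*$. It is defined on $U_*$, which decays exponentially. Set
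\begin{equation}\label{eq:bstar}
b_*=\frac{2\,\dot q(U_*)}{\pi\sin(\pi\gamma_*)\,\bigl(Q(u_*)-Q(v_*)\bigr)} .
\end{equation}
The denominator is positive by Proposition \ref{prop:threshold}.

\begin{proposition}[Expansion of the threshold]\label{prop:expansion}
$N(\gamma_N-\gamma_*)\to b_*$.
\end{proposition}

\begin{proof}
Let $U_N$ be an element of the kernel of $q_{\gamma_N}$ with unit $H^1$ norm on $NW$. By Lemma \ref{lem:bloch}, any subsequence has a further subsequence converging weakly to a nonzero element of the kernel of $q^\infty_{\gamma_*}$. We write this limit as $\alpha U_*$. Fix $\lambda>0$ with $e^{\lambda t}U_*\in H^1$. Let $\chi_N(t)$ cut off from $1$ to $0$ on $[T/2,T/2+1]$. Then
\begin{align*}
0=q_{\gamma_N}(U_N,\chi_NU_*)={}&(q_{\gamma_N}-q^\infty_{\gamma_N})(U_N,\chi_NU_*)\\
&+(q^\infty_{\gamma_N}-q^\infty_{\gamma_*})(U_N,\chi_NU_*)+q^\infty_{\gamma_*}(U_N,\chi_NU_*).
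\end{align*}
The first term is $N^{-1}(\alpha\dot q(U_*)+o(1))$. The second is
\[
(\gamma_N-\gamma_*)\Bigl(\tfrac\pi2\alpha\sin(\pi\gamma_*)\bigl(Q(v_*)-Q(u_*)\bigr)+o(1)\Bigr).
\]
Since $q^\infty_{\gamma_*}(\chi_NU_N,U_*)=0$, the third term reduces to an integral over the support of $\nabla\chi_N$. It is therefore $O(e^{-\lambda T/2})=o(N^{-1})$. Solving for $\gamma_N-\gamma_*$ gives the result.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:Xi} and \ref{thm:Sigma}}

\begin{proof}[Proof of Theorem \ref{thm:Xi}]
We add up the first table of Proposition \ref{prop:modes}. The spaces $\cV_j$ contribute $2+2\cdot1=4$ to the index and $2$ to the nullity. The spaces $\cH_j$ contribute $2+2\cdot3+2(n-3)=2n+2$ to the index and $1$ to the nullity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Sigma}]
Set $\ell_m=N\gamma_N$ with $N=m+1$. Its expansion is Proposition \ref{prop:expansion}, and $\gamma_*$ is identified in Proposition \ref{prop:det}. In the second table of Proposition \ref{prop:modes}, the modes $0$ and $N$ count once and the others twice. Hence
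\[
\ind(\Sigma_m)=3+2+2\bigl(2+(\lfloor\ell_m\rfloor-1)+2(N-2-\lfloor\ell_m\rfloor)+3\bigr)=4m+9-2\lfloor\ell_m\rfloor .
\]
The modes $\pm1$ and $N$ contribute $3$ to the nullity. The modes $\pm\ell_m$ contribute $2$ more if $\ell_m$ is an integer.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:growth}]
Since $\ell_{m+1}-\ell_m\to\gamma_*\in(0,1)$, eventually $\lfloor\ell_m\rfloor$ increases by $0$ or $1$ at each step, and two consecutive values of $\ell_m$ are not both integers. The growth rate and the frequency follow from $\ell_m=\gamma_*m+O(1)$. For each $\delta>0$, the closed formulas hold for all large $m$ such that $\gamma_*(m+1)+b_*$ has distance at least $\delta$ from $\Z$. If $\gamma_*$ is irrational, we conclude by equidistribution. If it is rational, this distance is periodic in $m$ and vanishes on at most one residue class modulo the denominator.
\end{proof}

\end{document}
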